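\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,mathtools,stmaryrd}
\usepackage{enumerate,geometry,parskip}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\restr}{\mathbin{\upharpoonright}}
\newcommand{\twome}{2^{\omega}}
\newcommand{\dbra}[1]{\llbracket #1\rrbracket}
\newcommand{\st}[1]{\langle #1\rangle}
\newcommand{\LR}{\leq_{\mathrm{LR}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\zj}{\emptyset'}

\title{Hitting-sets and minimal degrees of relative randomness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A real $x$ is \emph{LR-reducible} to $y$ if every real that is Martin-L\"of random relative to $y$ is also random relative to $x$. We show that: (a) there is a minimal LR degree, which settles a basic open problem about this structure; (b) for some non-atomic $\zj$-computable measure, almost every real has minimal LR degree; and (c) every LR degree with countably many predecessors has continuum many minimal covers. The measure is built from hitting-sets for weighted hypergraphs of oracle computations, loosely resembling those of Barmpalias and Wang.
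\end{abstract}

\section{Introduction}\label{sec:intro}

An oracle can be judged by the reals that it computes, or by the reals that it derandomizes. The second point of view leads to the reducibility of Nies \cite{Nies05}:
\[
x\LR y\quad\text{if every $y$-random real is $x$-random.}
\]
Here \emph{reals} are infinite binary sequences and \emph{random} means Martin-L\"of random. Let $K^x$ denote prefix-free complexity relative to $x$. By Kjos-Hanssen, Miller and Solomon \cite{KMS}, $x\LR y$ holds exactly when $K^y(\sigma)\leq K^x(\sigma)+O(1)$. So the \emph{LR degrees} coincide with the \emph{LK degrees}, which order oracles by their ability to compress.

Like the Turing degrees, the LR degrees are countable classes and have a least element, which consists of the $K$-trivial reals \cite{Nies05}. A degree $\mathbf b$ is a \emph{minimal cover} of $\mathbf a$ if $\mathbf a<\mathbf b$ and no degree lies strictly between them. A \emph{minimal degree} is a minimal cover of the least degree. Minimal Turing degrees go back to Spector \cite{Spector}, but to our knowledge the following has remained open (see \cite{Bar13} for a survey of the structure):
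\begin{equation}\label{eq:question}
\text{Is there a minimal LR degree?}
\end{equation}
The purpose of this article is to:
\begin{itemize}
\item answer \eqref{eq:question} in the affirmative;
\item give a method for making oracle computations injective while keeping Chaitin's $\Omega$ random relative to the oracle.
\end{itemize}

\subsection{Our results on minimal degrees}

No random real has minimal LR degree, because its even bits have a strictly smaller nonzero degree. We show that a different measure gives the opposite behaviour.

\begin{thm}\label{thm:main}
There is a minimal LR degree. In fact, there is a non-atomic $\zj$-computable probability measure $\mu$ on $\twome$ such that $\mu$-almost every real has minimal LR degree.
\end{thm}

\begin{coro}\label{cor:many}
There are continuum many minimal LR degrees, and one of them contains an arithmetical real.
\end{coro}

The word \emph{arithmetical} cannot be improved to $\Delta^0_2$; see \S\ref{sec:background}. Statements about $\LR$ do not relativize automatically, since $z\LR x$ need not imply $x\oplus z\LR x$. Our construction does work above every degree with a countable lower cone.

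\begin{thm}\label{thm:cover}
Every LR degree with countably many predecessors has continuum many minimal covers.
\end{thm}

\subsection{Our results on oracles that are low for $\Omega$}

Enumerate without repetition the halting programs of an optimal prefix-free machine, and let $g(n)$ be the length of the $n$th one. Then $g$ is computable, and we put
\[
\Omega_s:=\sum_{n<s}2^{-g(n)}\qquad\text{and}\qquad \Omega:=\lim_s\Omega_s .
\]
The number $\Omega\in(0,1)$ is random and Turing equivalent to $\zj$. A real $y$ is \emph{low for $\Omega$} if $\Omega$ is $y$-random.

\begin{defi}\label{def:approx}
An \emph{approximation} is a sequence $(\rho_s)$ of binary strings with $|\rho_s|=s$. For $s\geq1$ let $\ell_s$ be the length of the longest common prefix of $\rho_{s-1}$ and $\rho_s$. The \emph{cost of stage $s$} is $\Omega_s-\Omega_{\ell_s}$, and the \emph{cost} of the approximation is the sum of the costs of its stages.
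\end{defi}

Each stage $s\geq p$ with $\ell_s<p$ costs at least $\Omega_p-\Omega_{p-1}$. So an approximation of finite cost converges to a real $x$, and we call it an approximation \emph{of $x$}. Theorem \ref{thm:main} will follow from a statement about Turing reducibility.

\begin{thm}\label{thm:core}
There is a non-atomic $\zj$-computable probability measure $\mu$ on $\twome$ such that for $\mu$-almost every $y$:
\begin{enumerate}[\hspace{0.3cm}(a)]
\item $y$ is low for $\Omega$;
\item if $x$ has a $y$-computable approximation of finite cost, then $x\leq_T\zj$ or $y\leq_T x\oplus\zj$.
\end{enumerate}
\end{thm}

The measure is the limit of a computable sequence $(\mu_s)$. At each stage, the current outputs of an oracle approximation divide the oracles into classes, which we regard as the edges of a weighted hypergraph. In each edge of small weight we keep only the oracles from one cylinder, so that the output reveals a prefix of the oracle. By averaging, this hitting-set can be chosen so that it hardly affects a given finite list of statistics. One of the statistics is a universal test, and this gives (a).

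The operation is repeated whenever $\Omega_s$ passes a multiple of $2^{-m^2}$, and $\zj$ can identify the last repetition. The main work for (b) is to show that the relevant edges already have small weight by that time.

\subsection{Background and related work on relative randomness}\label{sec:background}

An LR degree can have uncountably many predecessors \cite{BLS}. Miller \cite{Miller} showed that reals which are low for $\Omega$ have only countably many, and Barmpalias and Lewis \cite{BL} proved the converse. So a real of minimal LR degree has to be low for $\Omega$.

This rules out the usual sources of minimal degrees. A $\Delta^0_2$ real that is low for $\Omega$ is $K$-trivial \cite{HNS}, so no construction below $\zj$ can succeed. Generic reals for forcing with computable perfect trees are noncomputable and computably dominated. By a theorem of Miller and Nies (see \cite[\S8.1]{NiesBook}) they are not low for $\Omega$.

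The closest earlier results that we know concern minimal \emph{pairs}. These exist \cite{Miller}, even below $\emptyset''$ \cite{BLN}, but not below $\zj$ \cite{Bar10}. For the related $K$-degrees, Liu \cite{Liu} has recently shown that there is no maximal element.

{\bf Related methods.}
Barmpalias and Wang \cite[\S2]{BW} attach a hypergraph to an oracle computation, weigh each edge by the measure of the oracles that produce it, and use averaging to hit the edges cheaply when the outputs are spread out. Their hitting-sets form a Martin-L\"of test, which shows that weakly 2-random reals compute no perfect tree of random reals. Our construction has a loosely similar step on the other side of the computation: our hitting-sets consist of oracles, and they determine the support of a measure.

The averaging in Lemma \ref{lem:hit} is an instance of randomized rounding \cite{RT}. Minimal degree requirements were first met on a $\Pi^0_1$ class by Groszek and Slaman \cite{GS}. The tests in Lemma \ref{lem:last} are of a kind familiar from the study of approximations to $\Omega$ \cite{BLP}.

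\subsection{Lowness for $\Omega$ and approximations}\label{sec:prelim}

We use two standard properties of a $z$-random number $\alpha\in[0,1]$; see \cite{DH,NiesBook}. It belongs to only finitely many members of any \emph{Solovay test} relative to $z$, which is a uniformly $z$-c.e.\ sequence of open sets of finite total measure. Also, every nonnegative function on $[0,1]$ that is lower semicomputable in $z$ and has finite integral is finite at $\alpha$.

Say that $x$ is \emph{$K$-trivial relative to $z$} if $K^z(x\restr n)\leq K^z(n)+O(1)$. We need the following known results, stated in relativized form.
\begin{enumerate}[\hspace{0.3cm}(K1)]
\item $x$ is $K$-trivial relative to $z$ if and only if $x\oplus z\LR z$. In this case $x\leq_T z'$ \cite{Nies05}.
\item If $x\leq_T z\oplus w$ for some $(x\oplus z)$-random $w$, then $x$ is $K$-trivial relative to $z$ \cite{HNS}.
\item If $x$ is $K$-trivial relative to $z$, then $x$ has a $z$-computable approximation of finite cost \cite{NiesCost}.
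\item If $\Omega$ is $z$-random and $K^z(x\restr n)\leq g(n)+O(1)$, then $x$ is $K$-trivial relative to $z$ \cite{BDMN}.
\end{enumerate}
Item (K3) is the theorem that $K$-trivial reals obey every additive cost function. Our cost exceeds the one in \cite{NiesCost} by at most $\Omega$, since we also charge for stages that merely extend the string. Item (K4) combines two theorems in \cite{BDMN}: a computable function $g$ with $\sum_n2^{-g(n)}$ random is a Solovay function, and any Solovay function may replace $K(n)$ in the definition of $K$-triviality.

\begin{lem}\label{lem:reduce}
For all reals $x,z$:
\begin{enumerate}[\hspace{0.3cm}(a)]
\item if $z$ is low for $\Omega$ and $x\LR z$, then $x\oplus z\LR z$, $x\leq_T z'$, and $x$ has a $z$-computable approximation of finite cost;
\item if $x\oplus z$ is low for $\Omega$ and $x\leq_T z\oplus\zj$, then $x\oplus z\LR z$.
\end{enumerate}
\end{lem}
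\begin{proof}
For (a), up to additive constants,
\[
K^z(x\restr n)\leq K^x(x\restr n)\leq K^x(n)\leq K(n)\leq g(n).
\]
The first inequality is by \cite{KMS}, and the last holds because $g$ is computable and $\sum_n 2^{-g(n)}<1$. Now apply (K4), (K1) and (K3). For (b), apply (K2) with $w=\Omega$, and then (K1).
\end{proof}

It is convenient to have approximations that are defined, and have bounded cost, on every oracle.

\begin{lem}\label{lem:list}
There are approximations $(\xi^y_{e,s})_s$, for $e\geq1$ and $y\in\twome$, such that:
\begin{enumerate}[\hspace{0.3cm}(a)]
\item $\xi^y_{e,s}$ is a computable function of $e$ and $y\restr s$;
\item $(\xi^y_{e,s})_s$ has cost at most $e$, and so converges to a real $F_e(y)$;
\item every real with a $y$-computable approximation of finite cost is $F_e(y)$ for some $e$.
\end{enumerate}
\end{lem}
\begin{proof}
Code each pair of a Turing functional $\Phi$ and a natural number $b$ by some $e\geq b+3$. For the remaining $e$ use the strings $0^s$.

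Given $\Phi$, $b$ and $y$, write $\rho_n=\Phi^y(n)$ and let $s_0=0$. Let $s_{j+1}$ be the least $s>s_j$, if there is one, such that $\rho_0,\dots,\rho_{s_j}$ are computed from $y\restr s$ in $s$ steps and form an initial part of an approximation, of cost at most $b$. Put $\xi^y_{e,s}=0^s$ before stage $s_1$. From stage $s_{j+1}$ until stage $s_{j+2}$, put $\xi^y_{e,s}=\rho_{s_j}0^{s-s_j}$. Then (a) holds. If $(\rho_n)$ is an approximation of $x$ of cost at most $b$, then every $s_j$ exists and the limit is $x$, so (c) holds.

The stages that only extend the string cost at most $1$ in total. Every other stage is $s_{j+1}$ for some $j\geq1$. Let $\ell_n$ refer to the sequence $(\rho_n)$, and choose $n\in(s_{j-1},s_j]$ with $\ell_n$ least. Then $\rho_{s_{j-1}}$ and $\rho_{s_j}$ share a prefix of length $\ell_n$, so stage $s_{j+1}$ costs at most
\[
(\Omega_{s_{j+1}}-\Omega_{s_{j-1}})+(\Omega_n-\Omega_{\ell_n}).
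\]
These terms add up to at most $2+b$, which gives (b).
\end{proof}

{\bf Notation.}
We write $\dbra{\sigma}$ for the cylinder of reals extending $\sigma$, and $2^n$ for the set of strings of length $n$. The letters $x,y,z$ stand for reals, $\alpha$ for a point of $[0,1]$, $q$ for a dyadic rational, and $r,s,t$ for stages. For a measure $\lambda$ and a map $h$ on $\twome$ we shorten $\lambda(\{y:h(y)=v\})$ to $\lambda\{h=v\}$, and similarly for other conditions.

\section{Hitting-sets for light outputs}\label{sec:hit}

This section contains the finite combinatorics behind one stage of the construction.

\subsection{Hypergraphs from oracle computations}

A map $h$ on $\twome$ is \emph{$s$-simple} if $h(y)$ depends only on $y\restr s$. A probability measure on $\twome$ is \emph{$s$-simple} if it has an $s$-simple rational density with respect to the uniform measure.

\begin{defi}\label{def:hyper}
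Let $\lambda$ and $h$ be $s$-simple, let $r\leq s$, and let $\delta>0$ be rational. The \emph{vertices} are the sets $\dbra{\sigma}\cap h^{-1}(v)$ of positive $\lambda$-measure, where $\sigma\in2^r$. The vertices with output $v$ form an \emph{edge} of weight $\lambda\{h=v\}$. The edge and the output $v$ are \emph{$\delta$-light} if this weight is in $(0,\delta]$. A \emph{selection} is a hitting-set for the $\delta$-light edges that consists of one vertex $C_v$ from each of them.
\end{defi}

A selection defines a new measure, by moving the whole weight of each light edge to its selected vertex. If $B$ is the set of oracles with a $\delta$-light output, this measure is
\[
\lambda'(S):=\lambda(S\setminus B)+\sum_{v\ \delta\text{-light}}\lambda\{h=v\}\cdot\frac{\lambda(S\cap C_v)}{\lambda(C_v)}.
\]
It is $s$-simple and absolutely continuous with respect to $\lambda$, and $h$ has the same distribution under $\lambda$ and $\lambda'$. On the support of $\lambda'$, a light output determines the first $r$ bits of the oracle.

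A \emph{statistic} is a function $f:\twome\times[0,1]\to[0,1]$ which is a finite rational combination of indicators of sets $\dbra{\sigma}\times J$, with $J$ a rational interval. We allow $f$ to depend on its first argument only. Its \emph{discrepancy} under a selection is
\[
\int_0^1\left|\int f(y,\alpha)\,d\lambda'(y)-\int f(y,\alpha)\,d\lambda(y)\right|d\alpha .
\]

\begin{lem}[Cheap hitting-sets]\label{lem:hit}
Given $\lambda,h,r,\delta$ as above and at most $N$ statistics, we can compute a selection under which their discrepancies add up to at most $N\sqrt\delta$.
\end{lem}
\begin{proof}
Independently for each light $v$, select a vertex $C$ of its edge with probability $\lambda(C)/\lambda\{h=v\}$. Fix a statistic $f$ and a point $\alpha$. The random variable $\int f(y,\alpha)\,d\lambda'(y)$ has mean $\int f(y,\alpha)\,d\lambda(y)$. It is a constant plus a sum of independent terms, one for each light $v$, and the term for $v$ lies in $[0,\lambda\{h=v\}]$. So its variance is at most
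\[
\sum_{v\ \delta\text{-light}}\lambda\{h=v\}^2\leq\delta .
\]
By Cauchy--Schwarz and Fubini, the expected discrepancy of $f$ is at most $\sqrt\delta$. Hence some selection is as required. There are finitely many selections and the discrepancies are rational, so we can find one by search.
\end{proof}

\subsection{Capped mass}

The total weight of the light edges is sensitive to small perturbations, so we work with a smoother quantity. For a probability measure $\lambda$ and a measurable map $h$ with finitely many values, let
\[
\Psi_\delta(\lambda,h):=\sum_v\min\big\{\lambda\{h=v\},\,\delta\big\}\ \in[0,1].
\]

\begin{lem}\label{lem:cap}
\begin{enumerate}[(a)]
\item $\Psi_\delta(\lambda,h)$ is nondecreasing in $\delta$. If $h$ is a function of $h'$, then $\Psi_\delta(\lambda,h)\leq\Psi_\delta(\lambda,h')$.
\item $|\Psi_\delta(\lambda,h)-\Psi_\delta(\lambda,h')|\leq\lambda\{h\neq h'\}$.
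\item If $|\lambda\{h=v\}-\lambda'\{h=v\}|\leq\gamma$ for all $v$, then $|\Psi_\delta(\lambda,h)-\Psi_\delta(\lambda',h)|\leq\gamma/\delta$.
\item For $k\geq1$, the $k\delta$-light outputs of $h$ have total weight at least $\Psi_\delta(\lambda,h)-1/k$.
\item Let $\lambda'$ be obtained from $\lambda$ by a selection for the $\delta$-light edges of $h$. If one of $h,h'$ is a function of the other, then $\Psi_\delta(\lambda',h')=\Psi_\delta(\lambda,h')$.
\end{enumerate}
\end{lem}
\begin{proof}
Item (a) holds because $u\mapsto\min\{u,\delta\}$ is subadditive. For (b), each of the two differences is at most the total variation distance between the distributions of $h$ and $h'$. For (c), write $\Psi_\delta(\lambda,h)=1-\sum_v\max\{\lambda\{h=v\}-\delta,0\}$, and note that for either measure at most $1/\delta$ terms are nonzero. For (d), at most $1/(k\delta)$ outputs have weight above $k\delta$, and each of them contributes $\delta$.

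For (e), if $h'$ is a function of $h$ then its distribution does not change. Suppose that $h$ is a function of $h'$. Nothing changes outside the light edges. Inside a light edge, every fibre of $h'$ has measure at most $\delta$ under both $\lambda$ and $\lambda'$. So these fibres together contribute the weight of the edge in both cases.
\end{proof}

\section{A measure that keeps $\Omega$ random: Theorem \ref{thm:core}(a)}\label{sec:measure}

\subsection{Ranks and thresholds}

For a rational $q<\Omega$, let $\st q$ be the least $s$ with $\Omega_s\geq q$. Thus $\st q=0$ for $q\leq0$, and $s<\st q$ if and only if $\Omega_s<q$. Put
\[
\eps_m:=2^{-m^2}\qquad\text{and}\qquad\eta_m:=4^{-m}\eps_m .
\]
The \emph{rank} of a stage $s$ is the least $m$ such that $s=\st q$ for some multiple $q\geq0$ of $\eps_m$. Ranks are computable, $0$ is the only stage of rank $0$, and at most $1/\eps_m$ stages have rank $\leq m$. Writing $\eta(s):=\eta_{\rk(s)}$, we get
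\begin{equation}\label{eq:eta}
\sum_{\rk(s)>j}\eta(s)\leq4^{-j}\qquad\text{for every }j.
\end{equation}
Let $q_k$ be the largest multiple of $2^{-k}$ below $\Omega$, and put
\[
t_m:=\st{q_{m^2}}\qquad\text{and}\qquad p_m:=\st{q_{m^2}-\eps_m}.
\]
Then $t_m$ is the last stage of rank $\leq m$. Both sequences are $\zj$-computable and tend to infinity. They appear only in the verification.

We define computable thresholds $\delta_m(s)$ by recursion on $m\geq1$. Given $s$, let $r$ be the last stage $\leq s$ of rank $<m$, and let $i$ be the number of stages of rank $m$ in $(r,s]$. Put
\begin{align*}
\gamma_m(s)&:=\eta_m\cdot\min\{1,\delta_1(r),\dots,\delta_{m-1}(r)\},\\
N_m(s)&:=2^{r+m}+2m+2m\lceil1/\gamma_m(s)\rceil,\\
\delta_m(s)&:=2^{m(i-1/\eps_m)}\cdot\big(\gamma_m(s)/N_m(s)\big)^2 .
\end{align*}
Since $i<1/\eps_m$, we have $N_m(s)\sqrt{\delta_m(s)}\leq\gamma_m(s)\leq\eta_m$. The other properties that we need are
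\begin{equation}\label{eq:thresholds}
\begin{aligned}
\rk(s)=m\ &\Rightarrow\ \delta_m(s)=2^m\,\delta_m(s-1),\\
\rk(s)>m\ &\Rightarrow\ \delta_m(s)=\delta_m(s-1)\ \text{ and }\ \gamma_{\rk(s)}(s)\leq\eta(s)\,\delta_m(s).
\end{aligned}
\end{equation}

\subsection{The construction}

Fix a computable function $\pi$ on the positive integers that takes every positive value infinitely often, with $\pi(m)\leq m$. The stages of rank $m$ will work on the approximation with index $\pi(m)$.

Fix also a universal oracle Martin-L\"of test, in the following form. For $j\geq1$, the set $U^y_{j,s}\subseteq[0,1]$ is a finite union of rational open intervals, computable from $j$ and $y\restr s$. It increases with $s$ and has Lebesgue measure at most $4^{-j}\eps_j$. Every $\alpha\in(0,1)$ that is not $y$-random belongs to $\bigcup_sU^y_{j,s}$ for all $j$.

Let $c_{e,s}(y)$ be the cost of stage $s$ in the approximation $(\xi^y_{e,s})_s$ of Lemma \ref{lem:list}. Let $C_{e,s}(y):=\sum_{1\leq s'\leq s}c_{e,s'}(y)$, so that $C_{e,s}\leq e$.

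We define $s$-simple measures $\mu_s$, beginning with the uniform measure $\mu_0$. Let $s>0$ have rank $m$. Let $r$ be the last earlier stage of rank $<m$, let $q$ be the largest multiple of $\eps_m$ with $q\leq\Omega_s$, and write $\gamma=\gamma_m(s)$. Consider the map
\[
h(y):=\xi^y_{\pi(m),s}\restr\st{q-\eps_m}
\]
and the following statistics:
\begin{enumerate}[\hspace{0.3cm}(S1)]
\item the indicators of the cylinders of length $r+m$;
\item for $1\leq j\leq m$, the indicator of $\{(y,\alpha):\alpha\in U^y_{j,s}\}$;
\item for $1\leq e\leq m$, the function $C_{e,s}/e$;
\item for $1\leq e\leq m$ and $0\leq i<\lceil1/\gamma\rceil$, the indicators of $\{y:\xi^y_{e,s}\in J\}$, where $J$ is the smallest or the largest lexicographic initial segment of $2^s$ for which this set has $\mu_{s-1}$-measure in $[i\gamma,(i+1)\gamma]$, if there is such a segment.
\end{enumerate}
There are at most $N_m(s)$ statistics. Apply Lemma \ref{lem:hit} to $\mu_{s-1},h,r,\delta_m(s)$ and these statistics, and let $\mu_s$ be the measure defined by the resulting selection. The discrepancies add up to at most $\gamma\leq\eta(s)$. This completes the construction, which is computable.

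The role of (S4) is to give, for all $e\leq m$ and all strings $\rho$,
\begin{equation}\label{eq:prefix}
\big|\mu_s\{\rho\preceq\xi_{e,s}\}-\mu_{s-1}\{\rho\preceq\xi_{e,s}\}\big|\leq4\gamma .
\end{equation}
Indeed, every initial segment $J$ of $2^s$ lies between two segments listed in (S4) whose measures under $\mu_{s-1}$ differ by at most $\gamma$. So the measure of $\{\xi_{e,s}\in J\}$ changes by at most $2\gamma$. The extensions of $\rho$ in $2^s$ form a difference of two initial segments, and \eqref{eq:prefix} follows.

\subsection{The limit measure}

\begin{lem}[Convergence]\label{lem:limit}
The measures $\mu_s$ converge on clopen sets to a non-atomic $\zj$-computable probability measure $\mu$. Every $\mu_s$-null cylinder is $\mu$-null. If $S$ is determined by the first $t_j+j$ bits, then
\begin{equation}\label{eq:close}
|\mu(S)-\mu_{t_j}(S)|\leq4^{-j}.
\end{equation}
\end{lem}
\begin{proof}
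A stage $s>t_j$ has some rank $m>j$, and its parameter $r$ is at least $t_j$. So $S$ is a union of cylinders of length $r+m$, and (S1) gives $|\mu_s(S)-\mu_{s-1}(S)|\leq\eta(s)$. By \eqref{eq:eta} we get convergence and \eqref{eq:close}, and hence $\mu$ is $\zj$-computable.

Since $\mu_{t_j}$ is $t_j$-simple, a cylinder of length $t_j+j$ has $\mu_{t_j}$-measure at most $2^{-j}$. Its $\mu$-measure is therefore at most $2^{-j}+4^{-j}$, so $\mu$ has no atoms. The claim about null cylinders holds because each $\mu_{s+1}$ is absolutely continuous with respect to $\mu_s$.
\end{proof}

\begin{lem}[Keeping $\Omega$ random]\label{lem:low}
$\mu$-almost every real is low for $\Omega$.
\end{lem}
\begin{proof}
Let $u_{j,s}(\alpha):=\mu_s\{y:\alpha\in U^y_{j,s}\}$. By Fubini, $\int u_{j,s}\leq4^{-j}\eps_j$. If $\rk(s)>j$, then (S2) and $U^y_{j,s-1}\subseteq U^y_{j,s}$ give
\[
u_{j,s-1}\leq u_{j,s}+d_s\qquad\text{for some function $d_s\geq0$ with }\textstyle\int d_s\leq\eta(s).
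\]
Fix $t$, and divide the stages up to $t$ into blocks, starting a new block at each stage of rank $\leq j$. There are at most $1/\eps_j$ blocks. Within a block, every $u_{j,s}$ is bounded by the last one plus the sum of the functions $d_s$ of that block. By \eqref{eq:eta},
\[
\int\max_{s\leq t}u_{j,s}\ \leq\ \frac{1}{\eps_j}\cdot4^{-j}\eps_j+4^{-j}\ =\ 2\cdot4^{-j}.
\]
So the uniformly c.e.\ open sets $\{\alpha:\exists s\ u_{j,s}(\alpha)>2^{-j}\}$ have measure at most $2^{1-j}$, and they form a Solovay test. Hence for all large $j$ we have $u_{j,s}(\Omega)\leq2^{-j}$ for every $s$.

Fix such a $j$. The sets $S_s:=\{y:\Omega\in U^y_{j,s}\}$ are clopen and increasing, so
\[
\mu(S_s)=\lim_t\mu_t(S_s)\leq\sup_t\mu_t(S_t)\leq2^{-j}.
\]
Every real that is not low for $\Omega$ belongs to $\bigcup_sS_s$. As $j$ can be arbitrarily large, these reals form a $\mu$-null set.
\end{proof}

\begin{lem}[Average cost]\label{lem:cost}
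For every $e$ we have $\sum_{s\geq1}\int c_{e,s}\,d\mu_{s-1}<\infty$.
\end{lem}
\begin{proof}
Since $c_{e,s}=C_{e,s}-C_{e,s-1}$, the sum up to $t$ equals
\[
\int C_{e,t}\,d\mu_t+\sum_{1\leq s\leq t}\left(\int C_{e,s}\,d\mu_{s-1}-\int C_{e,s}\,d\mu_s\right).
\]
The first term is at most $e$. By (S3), the bracket is at most $e\,\eta(s)$, except at the finitely many stages of rank $<e$. Now use \eqref{eq:eta}.
\end{proof}

\section{Outputs become light in time}\label{sec:light}

Fix $e$ throughout this section, and drop it from $\xi_{e,s}$, $c_{e,s}$ and $F_e$. Let $\ell_s(y)$ be the length of the longest common prefix of $\xi^y_{s-1}$ and $\xi^y_s$, so that $c_s=\Omega_s-\Omega_{\ell_s}$. Put
\[
I:=\{m:\pi(m)=e\}\qquad\text{and}\qquad h_m(y):=\xi^y_{t_m}\restr p_m .
\]
Let $\nu$ be the distribution of $F$ under $\mu$, and let $\kappa$ be the total mass of the non-atomic part of $\nu$. We will show that, for infinitely many $m\in I$, the light edges at stage $t_m$ have total weight almost $\kappa$ or more.

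\subsection{The last stage of each rank}

\begin{lem}\label{lem:last}
For all but finitely many $m$:
\begin{enumerate}[\hspace{0.3cm}(a)]
\item $\Omega-\Omega_{t_{m-1}}\geq4\eps_m$;
\item $t_{m-1}<p_m<t_m$, and in particular $t_m$ has rank $m$.
\end{enumerate}
Moreover, if $y$ is low for $\Omega$ then $h_m(y)=F(y)\restr p_m$ for all but finitely many $m$.
\end{lem}
\begin{proof}
The intervals $(\Omega_s,\Omega_s+4\eps_m)$ with $\rk(s)<m$ have total length at most $\sum_m4\eps_m/\eps_{m-1}<\infty$. This Solovay test gives (a). Then $q_{m^2}-\eps_m>\Omega-2\eps_m>\Omega_{t_{m-1}}$, so $t_{m-1}<p_m$.

If $p_m=t_m=t$, then $\Omega_t-\Omega_{t-1}>\eps_m>\Omega-\Omega_t$. The intervals $(\Omega_t,\,2\Omega_t-\Omega_{t-1})$ form a Solovay test, so this happens for only finitely many $t$. Since $t_m\to\infty$, we get (b).

Finally, suppose that $h_m(y)\neq F(y)\restr p_m$. Then $\ell_s(y)<p_m$ for some $s>t_m$. For this $s$ we have $\Omega_{\ell_s(y)}<q_{m^2}-\eps_m$ and $\Omega_s>q_{m^2}$, so
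\[
c_s(y)>\eps_m>\Omega-\Omega_s .
\]
The intervals $(\Omega_s,\Omega_s+c_s(y))$ form a Solovay test relative to $y$. If $y$ is low for $\Omega$, only finitely many of them contain $\Omega$, so only finitely many $m$ are affected.
\end{proof}

Thus for large $m\in I$, stage $t_m$ makes a selection for the map $h_m$, with $r=t_{m-1}$ and threshold $\delta_m(t_m)$. For such $m$ let
\[
E_m:=\{y:\ h_m(y)\text{ is $\delta_m(t_m)$-light for }\mu_{t_m-1}\}.
\]

\subsection{Rounds and losses}

For $m\in I$ and $p\leq s$, define the computable rationals
\[
\psi_m(p,s):=\Psi_{\delta_m(s)}\big(\mu_s,\ \xi_s\restr p\big).
\]
They are nondecreasing in $p$, by Lemma \ref{lem:cap}(a). As $s$ grows they can decrease, but at stages of rank $\geq m$ the decrease is controlled by the changes in the approximation.

\begin{lem}[Losses]\label{lem:loss}
If $m\in I$, $\rk(s)\geq m$ and $p<s$, then
\[
\psi_m(p,s)\ \geq\ \psi_m(p,s-1)-\mu_{s-1}\{\ell_s<p\}-4\eta(s).
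\]
\end{lem}
\begin{proof}
By Lemma \ref{lem:cap}(b), replacing $\xi_{s-1}\restr p$ by $\xi_s\restr p$ under $\mu_{s-1}$ loses at most $\mu_{s-1}\{\ell_s<p\}$. It remains to update the threshold and the measure.

If $\rk(s)>m$, the threshold does not change. By \eqref{eq:prefix}, \eqref{eq:thresholds} and Lemma \ref{lem:cap}(c), passing to $\mu_s$ loses at most $4\eta(s)$.

If $\rk(s)=m$, the threshold increases to $\delta_m(s)$, which loses nothing. The selection at stage $s$ uses this threshold and a prefix of $\xi_s$. So by Lemma \ref{lem:cap}(e), passing to $\mu_s$ loses nothing either.
\end{proof}

A \emph{round of scale} $k\geq1$ is a pair $(k,q)$, where $q\geq0$ is a multiple of $2^{-k}$ and $q+2^{-k}<\Omega$. When the scale is clear we write $q^\pm:=q\pm2^{-k}$. The \emph{stages of the round} are those $s$ with $\st q<s\leq\st{q^+}$; there may be none. The set of rounds is c.e., and distinct rounds of one scale have no stage in common. Define
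\[
D_k(q):=\sum_{\st q<s\leq\st{q^+}}\Big(\mu_{s-1}\{\ell_s<\st{q^-}\}+4\eta(s)\Big).
\]
For $m\in I$ and a multiple $q\in[0,\Omega)$ of $2^{-k}$, define
\[
v^m_k(q):=\psi_m(\st{q^-},\st q),\qquad\text{and let}\qquad V^m_k:=v^m_k(q_k).
\]
If all stages of the round $(k,q)$ have rank $\geq m$, then Lemma \ref{lem:loss} gives
\begin{equation}\label{eq:round}
v^m_k(q^+)\ \geq\ \psi_m(\st{q^-},\st{q^+})\ \geq\ v^m_k(q)-D_k(q).
\end{equation}

\begin{lem}\label{lem:D}
The sum of $2^{-k}D_k(q)$ over all rounds $(k,q)$ is finite.
\end{lem}
\begin{proof}
If $s$ is a stage of $(k,q)$ and $\ell_s(y)<\st{q^-}$, then $\Omega_{\ell_s(y)}<q^-$ and $\Omega_s>q$, so $c_s(y)>2^{-k}$. A stage belongs to at most one round of each scale. So the sum is at most
\[
\sum_{s\geq1}\sum_{k\geq1}2^{-k}\Big(\mu_{s-1}\{c_s>2^{-k}\}+4\eta(s)\Big)\ \leq\ \sum_{s\geq1}\Big(2\int c_s\,d\mu_{s-1}+4\eta(s)\Big).
\]
This is finite by Lemma \ref{lem:cost} and \eqref{eq:eta}.
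\end{proof}

\begin{lem}\label{lem:eventually}
For each $m\in I$ we have $\liminf_nV^m_{n^2}\geq\kappa$.
\end{lem}
\begin{proof}
Let $\delta:=\delta_m(t_m)$, which equals $\delta_m(t_n)$ for all $n\geq m$. Choose $p$ so large that the non-atomic part of $\nu$ gives mass at most $\delta$ to each cylinder of length $p$. Then $\Psi_\delta(\mu,F\restr p)\geq\kappa$. For large $n$, by \eqref{eq:close} and Lemma \ref{lem:cap},
\[
V^m_{n^2}=\psi_m(p_n,t_n)\ \geq\ \psi_m(p,t_n)\ \geq\ \Psi_\delta(\mu,F\restr p)-\mu\{\xi_{t_n}\restr p\neq F\restr p\}-4^{-n}/\delta .
\]
The last two terms tend to $0$, since the approximation converges on every oracle.
\end{proof}

\subsection{A test for late growth}

By Lemma \ref{lem:eventually}, the capped mass for rank $m$ eventually comes close to $\kappa$. If it is still small at stage $t_m$, then it must grow when $\Omega_s$ is already very near $\Omega$. We turn this into a test which bets, at every scale, that $\Omega$ lies just after a round in which there was growth.

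The same loss can undo growth for many ranks at once, so we cannot afford to bet on all ranks together. Instead, each scale monitors at most one rank at a time.

\begin{lem}[Lightness]\label{lem:light}
$\limsup_{m\in I}\mu(E_m)\geq\kappa$.
\end{lem}
\begin{proof}
For large $m\in I$ put
\[
\Lambda_m:=\Psi_{\delta_m(t_m-1)}(\mu_{t_m-1},h_m).
\]
By \eqref{eq:thresholds} and Lemma \ref{lem:cap}(d) we have $\mu_{t_m-1}(E_m)\geq\Lambda_m-2^{-m}$. The selection at stage $t_m$ preserves the measure of $E_m$, so \eqref{eq:close} gives $\mu(E_m)\geq\Lambda_m-2^{-m}-4^{-m}$. It therefore suffices to show that $\limsup_{m\in I}\Lambda_m\geq\kappa$. Suppose not, and fix rationals $\theta<\theta'<\kappa$ such that $\Lambda_m<\theta$ for all large $m\in I$.

{\em Monitored ranks.}
By recursion on $n$ we define $w_n(s)$, which is either undefined or a member of $I$ that is at most $n$. Let $w_0(s)$ be undefined. For $n\geq1$, let $q$ be the largest multiple of $\eps_{n-1}$ with $q\leq\Omega_s$, and proceed as follows:
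\begin{itemize}
\item if $w_{n-1}(s)=m$ is defined and $v^m_{(n-1)^2}(q)\leq\theta'$, let $w_n(s):=m$;
\item otherwise let $w_n(s):=n$ if $n\in I$, and leave $w_n(s)$ undefined if $n\notin I$.
\end{itemize}
Both the value and its definedness are computable. By induction $w_n(s)$ depends only on $n$ and this $q$, so it changes only at stages of rank $<n$.

{\em The test.}
Let $(k,q)$ be a round and let $n=\lfloor\sqrt k\rfloor$. Call the round \emph{regular} if none of its stages has rank $<n$. If it is regular and $m=w_n(\st q)$ is defined, let
\[
G_k(q):=\max\{v^m_k(q^+)-v^m_k(q),\ 0\}.
\]
In all other cases let $G_k(q):=0$. Define $T(\alpha)$ to be the sum of $G_k(q)+D_k(q)$ over all rounds $(k,q)$ with
\[
q<\alpha<q+3\cdot2^{-k}.
\]
Then $T$ is nonnegative and lower semicomputable.

To bound its integral, fix $k$ and let $n=\lfloor\sqrt k\rfloor$. The regular rounds of scale $k$ form at most $1/\eps_{n-1}$ runs of consecutive rounds, and $w_n$ is constant on each run. If its value on a run is $m$, then $m\leq n$, so \eqref{eq:round} applies throughout the run. Since $v^m_k$ takes values in $[0,1]$, its total increase over the run is at most $1$ plus its total decrease. Hence
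\[
\sum_qG_k(q)\ \leq\ \frac1{\eps_{n-1}}+\sum_qD_k(q).
\]
The scales $k$ with $\lfloor\sqrt k\rfloor=n$ satisfy $\sum_k2^{-k}\leq2\eps_n$. So by Lemma \ref{lem:D},
\[
\int T\ \leq\ 6\sum_{n\geq1}\frac{\eps_n}{\eps_{n-1}}+6\sum_{(k,q)}2^{-k}D_k(q)\ <\ \infty .
\]
As $\Omega$ is random, $T(\Omega)<\infty$.

{\em The value at $\Omega$.}
Let $T_k$ be the contribution of scale $k$ to $T(\Omega)$. For large $k$, it comes from the two rounds with $q=q_k-2^{-k}$ and $q=q_k-2\cdot2^{-k}$. Let $n=\lfloor\sqrt k\rfloor$. By Lemma \ref{lem:last}(a), both of these satisfy $q>\Omega-3\eps_n>\Omega_{t_{n-1}}$. So both rounds are regular, and they use the final value $w_n:=w_n(t_{n-1})$.

We claim that for large $k$,
\begin{equation}\label{eq:step}
w_{\lfloor\sqrt k\rfloor}=m\ \Rightarrow\ V^m_k\leq V^m_{k-1}+T_k .
\end{equation}
Let $q:=q_{k-1}-2^{-k}$. Then $(k,q)$ is one of the two rounds above, and $\psi_m(\st{q^-},\st{q^+})=V^m_{k-1}$. By \eqref{eq:round}, $v^m_k(q)\leq V^m_{k-1}+D_k(q)$. Also, $V^m_k-v^m_k(q)$ is at most the sum of the terms $G_k$ of the one or two rounds that lead from $q$ to $q_k$. This proves \eqref{eq:step}.

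We also claim that for large $m$,
\begin{equation}\label{eq:start}
w_m=m\ \Rightarrow\ V^m_{m^2}\leq\Lambda_m+T_{m^2}.
\end{equation}
Let $k:=m^2$ and $q:=q_k-\eps_m$, so that $\st q=p_m<t_m=\st{q^+}$. Apply Lemma \ref{lem:loss} with $p=\st{q^-}$ to the stages strictly between $p_m$ and $t_m$. Then use Lemma \ref{lem:cap}(b) to replace $\xi_{t_m-1}\restr p$ by $\xi_{t_m}\restr p$, and Lemma \ref{lem:cap}(a) to lengthen this prefix to $p_m$. The result is $\Lambda_m\geq v^m_k(q)-D_k(q)$. Since $V^m_k\leq v^m_k(q)+G_k(q)$, we get \eqref{eq:start}.

{\em The contradiction.}
The final values satisfy the following recursion. If $w_{n-1}=m$ and $V^m_{(n-1)^2}\leq\theta'$, then $w_n=m$. Otherwise $w_n=n$ if $n\in I$, and $w_n$ is undefined if $n\notin I$.

Suppose that $w_m=m$. By Lemma \ref{lem:eventually} there is a least $m^*\geq m$ with $V^m_{(m^*)^2}>\theta'$. Then $w_n=m$ for $m\leq n\leq m^*$, and the least $m'\in I$ above $m^*$ satisfies $w_{m'}=m'$. Starting from $m=\min I$, we obtain infinitely many $m$ with $w_m=m$, and their intervals $[m,m^*]$ are pairwise disjoint. For all large such $m$, \eqref{eq:step} and \eqref{eq:start} give
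\[
\sum_{k=m^2}^{(m^*)^2}T_k\ \geq\ V^m_{(m^*)^2}-\Lambda_m\ >\ \theta'-\theta .
\]
So $T(\Omega)=\infty$, a contradiction.
\end{proof}

\section{Minimality: proofs of the main theorems}\label{sec:final}

\subsection{Proof of Theorem \ref{thm:core}}

Part (a) and the properties of $\mu$ are Lemmas \ref{lem:limit} and \ref{lem:low}. For part (b), fix $e$ and keep the notation of \S\ref{sec:light}.

\begin{lem}[Atoms]\label{lem:atoms}
If $\nu(\{x\})>0$ then $x\leq_T\zj$.
\end{lem}
\begin{proof}
By Lemmas \ref{lem:low} and \ref{lem:last}, $\mu$-almost every $y$ with $F(y)=x$ satisfies $h_m(y)=x\restr p_m$ for all large $m$. By Fatou's lemma and \eqref{eq:close}, there are a rational $\beta>0$ and a number $m_0$ with
\[
\mu_{t_m}\{h_m=x\restr p_m\}\geq\beta\qquad\text{for all }m\geq m_0 .
\]
The reals $x$ with this property form a $\Pi^0_1(\zj)$ class. Since $p_m\to\infty$, the class has at most $1/\beta$ members. So each member is isolated, and hence $\zj$-computable.
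\end{proof}

\begin{lem}[Decoding]\label{lem:decode}
Let $y$ be in the support of $\mu$ and low for $\Omega$. If $y\in E_m$ for infinitely many $m\in I$, then $y\leq_T F(y)\oplus\zj$.
\end{lem}
\begin{proof}
By Lemma \ref{lem:last}, fix $m_0$ such that for all $m\geq m_0$, stage $t_m$ has rank $m$ and $h_m(y)=F(y)\restr p_m$. For each $m\in I$ with $m\geq m_0$, use $\zj$ to find $t_m$ and $p_m$, and run the construction through stage $t_m$. Check whether $F(y)\restr p_m$ was a light output at that stage, which is the case exactly when $y\in E_m$. If it was, output the string $\sigma$ of length $t_{m-1}$ that defines the selected vertex of its edge.

By Lemma \ref{lem:limit}, the cylinder $\dbra{y\restr t_m}$ has positive $\mu_{t_m}$-measure. So $y$ lies in the selected vertex, and $\sigma\prec y$. The procedure outputs infinitely many prefixes of $y$, and their lengths tend to infinity.
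\end{proof}

Let $A$ be the set of $y$ such that $F(y)$ is an atom of $\nu$, so that $\mu(A)=1-\kappa$. Let $E$ be the set of $y$ that belong to $E_m$ for infinitely many $m\in I$. By Lemma \ref{lem:light}, $\mu(E)\geq\kappa$.

By Lemma \ref{lem:atoms}, $F(y)\leq_T\zj$ for all $y\in A$. By Lemmas \ref{lem:low} and \ref{lem:decode}, $y\leq_TF(y)\oplus\zj$ for almost all $y\in E$. So almost every member of $A\cap E$ is $\zj$-computable, and $A\cap E$ is null because $\mu$ has no atoms. Hence $\mu(A\cup E)=1$.

We have shown that for every $e$ and almost every $y$, either $F_e(y)\leq_T\zj$ or $y\leq_TF_e(y)\oplus\zj$. By Lemma \ref{lem:list}(c), this proves Theorem \ref{thm:core}.\qed

\subsection{Proof of Theorem \ref{thm:main} and Corollary \ref{cor:many}}

Almost every $y$ satisfies (a) and (b) of Theorem \ref{thm:core} and is not computable from $\zj$. Fix such a $y$. By (K1), $y\not\LR\emptyset$.

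Let $x\LR y$. By Lemma \ref{lem:reduce}(a), $x\oplus y$ is low for $\Omega$ and $x$ has a $y$-computable approximation of finite cost. So there are two cases:
\begin{itemize}
\item if $x\leq_T\zj$, then $x\LR\emptyset$ by Lemma \ref{lem:reduce}(b);
\item if $y\leq_Tx\oplus\zj$, then $y\LR x$ by Lemma \ref{lem:reduce}(b).
\end{itemize}
So $y$ has minimal LR degree, which proves Theorem \ref{thm:main}.

By Lemma \ref{lem:list}, the reals $y$ just considered form an arithmetical class, and this class has $\mu$-measure $1$. Since $\mu$ is non-atomic, the class has size continuum. Each of the corresponding LR degrees is countable by Lemma \ref{lem:reduce}(a), so there are continuum many of them. Since $\mu$ is $\zj$-computable, effective regularity gives a $\Pi^0_1(\emptyset^{(n)})$ subclass of positive measure, for some $n$. Its leftmost member is arithmetical. This proves Corollary \ref{cor:many}.\qed

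\subsection{Minimal covers: proof of Theorem \ref{thm:cover}}

Suppose that the degree of $z$ has countably many predecessors. By \cite{BL}, $z$ is low for $\Omega$. Repeat the proof of Theorem \ref{thm:core} with $z$ as an additional oracle in Lemma \ref{lem:list} and in the universal test, keeping the same $\Omega$, $\Omega_s$ and ranks.

The sequence $(\mu_s)$ is now $z$-computable. The tests in Lemmas \ref{lem:low} and \ref{lem:light} become tests relative to $z$, which $\Omega$ passes. The last test in Lemma \ref{lem:last} becomes a test relative to $y\oplus z$. We obtain a non-atomic measure $\mu$ such that for $\mu$-almost every $y$:
\begin{itemize}
\item $y\oplus z$ is low for $\Omega$, and $y\not\leq_Tz'$;
\item if $x$ has a $(y\oplus z)$-computable approximation of finite cost, then $x\leq_Tz\oplus\zj$ or $y\leq_Tx\oplus z\oplus\zj$.
\end{itemize}
Fix such a $y$. By Lemma \ref{lem:reduce}(a), $y\oplus z\not\LR z$.

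Suppose that $z\LR x\LR y\oplus z$. By Lemma \ref{lem:reduce}(a), $x\oplus y\oplus z$ is low for $\Omega$ and $x$ has a $(y\oplus z)$-computable approximation of finite cost. If $x\leq_Tz\oplus\zj$, then $x\LR z$ by Lemma \ref{lem:reduce}(b).

Otherwise $y\leq_Tx\oplus z\oplus\zj$, and Lemma \ref{lem:reduce}(b) gives $y\oplus z\LR x\oplus z$. Since $x$ is low for $\Omega$ and $z\LR x$, Lemma \ref{lem:reduce}(a) gives $x\oplus z\LR x$. Hence $y\oplus z\LR x$.

So the degree of $y\oplus z$ is a minimal cover of the degree of $z$. As before, there are continuum many such degrees.\qed

\section{Conclusion}

We have shown that minimal LR degrees exist, and that they are typical for a suitable $\zj$-computable measure. The proof rests on two facts. A light output can be reserved for a single cylinder of oracles at almost no statistical cost, which lets us make computations injective while $\Omega$ stays random. In turn, the randomness of $\Omega$ ensures that outputs become light soon enough for this to take effect.

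Two questions remain. No $\Delta^0_2$ real has minimal LR degree, but some arithmetical real does, and we do not know whether there is one below $\emptyset''$. Also, the proof of Theorem \ref{thm:cover} uses lowness for $\Omega$ to pass from $z\LR x$ to $x\oplus z\LR x$. Whether every LR degree has a minimal cover is not decided here.

\begin{thebibliography}{99}

\bibitem{Bar10} G. Barmpalias. Elementary differences between the degrees of unsolvability and degrees of compressibility. \emph{Ann. Pure Appl. Logic} 161 (2010), 923--934.

\bibitem{Bar13} G. Barmpalias. Algorithmic randomness and measures of complexity. \emph{Bull. Symb. Logic} 19 (2013), 318--350.

\bibitem{BL} G. Barmpalias and A. E. M. Lewis. Chaitin's halting probability and the compression of strings using oracles. \emph{Proc. R. Soc. A} 467 (2011), 2912--2926.

\bibitem{BLN} G. Barmpalias, A. E. M. Lewis and K. M. Ng. The importance of $\Pi^0_1$ classes in effective randomness. \emph{J. Symb. Logic} 75 (2010), 387--400.

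\bibitem{BLS} G. Barmpalias, A. E. M. Lewis and M. Soskova. Randomness, lowness and degrees. \emph{J. Symb. Logic} 73 (2008), 559--577.

\bibitem{BLP} G. Barmpalias and A. Lewis-Pye. Differences of halting probabilities. \emph{J. Comput. System Sci.} 89 (2017), 349--360.

\bibitem{BW} G. Barmpalias and W. Wang. Pathwise-randomness and models of second-order arithmetic. arXiv preprint, 2021.

\bibitem{BDMN} L. Bienvenu, R. Downey, W. Merkle and A. Nies. Solovay functions and their applications in algorithmic randomness. \emph{J. Comput. System Sci.} 81 (2015), 1575--1591.

\bibitem{DH} R. Downey and D. Hirschfeldt. \emph{Algorithmic Randomness and Complexity}. Springer, 2010.

\bibitem{GS} M. Groszek and T. Slaman. $\Pi^0_1$ classes and minimal degrees. \emph{Ann. Pure Appl. Logic} 87 (1997), 117--144.

\bibitem{HNS} D. Hirschfeldt, A. Nies and F. Stephan. Using random sets as oracles. \emph{J. London Math. Soc.} 75 (2007), 610--622.

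\bibitem{KMS} B. Kjos-Hanssen, J. S. Miller and R. Solomon. Lowness notions, measure and domination. \emph{J. London Math. Soc.} 85 (2012), 869--888.

\bibitem{Liu} L. Liu. There is no maximal $K$-degree. arXiv:2609.11054, 2026.

\bibitem{Miller} J. S. Miller. The $K$-degrees, low for $K$ degrees, and weakly low for $K$ sets. \emph{Notre Dame J. Formal Logic} 50 (2009), 381--391.

\bibitem{Nies05} A. Nies. Lowness properties and randomness. \emph{Adv. Math.} 197 (2005), 274--305.

\bibitem{NiesBook} A. Nies. \emph{Computability and Randomness}. Oxford University Press, 2009.

\bibitem{NiesCost} A. Nies. Calculus of cost functions. In \emph{The Incomputable}, Springer, 2017, 183--216.

\bibitem{RT} P. Raghavan and C. D. Thompson. Randomized rounding: a technique for provably good algorithms and algorithmic proofs. \emph{Combinatorica} 7 (1987), 365--374.

\bibitem{Spector} C. Spector. On degrees of recursive unsolvability. \emph{Ann. of Math.} 64 (1956), 581--592.

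\end{thebibliography}
\end{document}
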